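\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\RMF}{\operatorname{RMF}}
\newcommand{\av}[1]{\langle #1\rangle}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

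\title{Sharp kernel conditions in multilinear operator-valued Calder\'on--Zygmund theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $T(1)$ theorem for $n$-linear singular integrals with operator-valued kernels on an arbitrary tuple of UMD spaces, for every $n$. It improves the theorem of Di Plinio, Li, Martikainen and Vuorinen in two ways. Their Rademacher maximal function and $\cR$-boundedness assumptions are replaced by one strictly weaker condition, tested on random walks. H\"older continuity of the kernel is replaced by $\int_0\omega(t)\log\log(1/t)\,dt/t<\infty$, which is new even for linear operators. We show that neither condition can be weakened. For scalar kernels, the classical Dini condition suffices.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-linear singular integral operator acts, away from the diagonal, by
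\[
T(f_1,\dots,f_n)(x)=\int_{\R^{dn}}K(y_1,\dots,y_n,x)[f_1(y_1),\dots,f_n(y_n)]\,dy .
\]
In the operator-valued theory, $f_j$ takes values in a Banach space $X_j$, and the values of $K$ are $n$-linear maps into a dual space $X_{n+1}^*$. For $n=1$, the basic $T(1)$ theorems are those of Figiel \cite{Fi} for scalar kernels and of Hyt\"onen and Weis \cite{HW} for operator-valued ones. The spaces are UMD, and norm bounds on the kernel become $\cR$-bounds.

Following the bilinear multiplier theorem of \cite{DO}, Di Plinio, Li, Martikainen and Vuorinen proved an operator-valued $T(1)$ theorem for all $n\ge2$ \cite[Theorem 6.4]{DLMV}. Their kernels are H\"older continuous. For $n\ge3$ they also require a Rademacher maximal function property $\RMF_\varpi$ of the spaces. It is defined through an auxiliary form $\varpi$, which also enters their notion of $\cR_\varpi$-boundedness. For noncommutative $L^p$ spaces, they verify it when at most three factors are noncommutative. In \cite{DLMV1} the same authors avoid RMF for scalar kernels on tuples with a product structure, called UMD H\"older tuples. The operator-valued counterpart is left open in \cite{DLMV}.

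Rougher kernels have been treated under the condition
\[
\int_0^1\omega(t)\Big(1+\log\frac1t\Big)^\alpha\,\frac{dt}t<\infty
\]
on the modulus of continuity, where $\alpha\ge1/2$ depends on the type and cotype of the spaces. See \cite{Fi} and \cite[Chapter 12]{HNVW} for the linear theory, and Airta, Martikainen and Vuorinen \cite{AMV} for scalar kernels on UMD H\"older tuples. Recently, Li \cite{Li} reached the Dini condition, $\alpha=0$, for linear operators on scalar functions.

\subsection{Main results}
We work with the form $\Lambda(f)=\av{T(f_1,\dots,f_n),f_{n+1}}$. Given independent random signs $\varepsilon_i$, vectors $e^j_i\in X_j$ and integers $0\le t_1\le\dots\le t_L$, consider the \emph{walks}
\begin{equation}\label{walk}
W^j_k=e^j_0+\sum_{i=1}^{t_k}\varepsilon_ie^j_i .
\end{equation}
For a family $\cT$ of $(n+1)$-linear forms, let $\cR_W(\cT)$ be the least constant such that
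\begin{equation}\label{RW}
\Big|\sum_{k=1}^L\E\,T_k\big(e^a_k,e^b_k,(W^j_k)_{j\ne a,b}\big)\Big|
\le\cR_W(\cT)\prod_{j=1}^{n+1}\|(e^j_i)_i\|_{\Rad(X_j)}
\end{equation}
for all such data, all $a\ne b$ and all $T_k\in\cT$. Here and below, an argument goes into the slot named by its index. For $n=1$ this is the usual $\cR$-boundedness. For $n=2$ it is the condition of \cite{DLMV}, since $\E W^j_k=e^j_0$.

We call $\Lambda$ \emph{$(\cT,\omega)$-singular} if its normalized kernel, its normalized kernel differences and its weak boundedness forms all belong to $\cT$. The quantity $\|\Lambda\|_{\BMO}$ measures the $T(1)$ data. See Definitions \ref{def:sing} and \ref{def:bmo}. Write $\mathcal Mf(x)=\sup_{Q\ni x}\prod_{j=1}^{n+1}\av{|f_j|}_Q$, the supremum being over all cubes.

\begin{thm}\label{main}
Let $n\ge1$ and let $X_1,\dots,X_{n+1}$ be UMD spaces. Let $\Lambda$ be $(\cT,\omega)$-singular, with $\cR_W(\cT)+\|\Lambda\|_{\BMO}<\infty$ and
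\begin{equation}\label{loglog}
\int_0^1\omega(t)\log\log\frac{e^e}{t}\,\frac{dt}t<\infty .
\end{equation}
Then
\begin{equation}\label{sparse}
|\Lambda(f)|\lesssim\big(\cR_W(\cT)+\|\Lambda\|_{\BMO}\big)\int_{\R^d}\mathcal Mf .
\end{equation}
Consequently, if $1<p_j\le\infty$ and $1/q=\sum_{j=1}^n1/p_j>0$, then
\[
\|T(f_1,\dots,f_n)\|_{L^q(X_{n+1}^*)}\lesssim\prod_{j=1}^n\|f_j\|_{L^{p_j}(X_j)} .
\]
\end{thm}

The hypotheses of \cite[Theorem 6.4]{DLMV} imply ours (Proposition \ref{compare}). The condition \eqref{RW} is strictly weaker than $\cR_\varpi$-boundedness together with $\RMF_\varpi$ (Example \ref{ex:strict}). It admits operator-valued kernels on H\"older tuples with any number of noncommutative $L^p$ spaces (Example \ref{ex:nc}). Both kernel conditions are optimal.

\begin{thm}\label{sharp}
Let $n,d\ge1$.
\begin{enumerate}
\item Let $\omega(t)=t$. If the $(\cT,\omega)$-singular forms with vanishing $T(1)$ data are uniformly bounded on $\prod_jL^{n+1}(X_j)$, then $\cR_W(\cT)<\infty$.
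\item Let $\omega$ be any Dini modulus for which \eqref{loglog} fails. On the tuple $(\ell^2,\ell^2,\C,\dots,\C)$ there is a $(\cT,\omega)$-singular form, with $\cR_W(\cT)<\infty$ and vanishing $T(1)$ data, that is unbounded on $\prod_jL^{n+1}(X_j)$.
\end{enumerate}
\end{thm}

Part (1) and Example \ref{ex:l4} show that the RMF assumption cannot simply be deleted from \cite{DLMV}. Part (2) shows that Li's theorem fails for operator-valued kernels, even in Hilbert spaces. For scalar kernels it does extend.

\begin{thm}\label{scalar}
Let $\varpi$ be a form on a tuple of UMD spaces with $\cR_W(\{\varpi\})<\infty$. Let $\Lambda_0$ be a scalar singular form with a Dini modulus and with all its $T(1)$ data in $\BMO$. Then $|(\Lambda_0\otimes\varpi)(f)|\lesssim\int\mathcal Mf$.
\end{thm}

The condition on $\varpi$ holds for every bounded form if $n\le2$. In particular, every $L^2$-bounded Calder\'on--Zygmund operator with a Dini kernel extends to $L^r(X)$, $1<r<\infty$, for every UMD space $X$. By \cite{DLMV1} and Theorem \ref{sharp}(1), the condition also holds for the product form of every UMD H\"older tuple.

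We do not claim that the $\BMO$ hypothesis of Theorem \ref{main} is necessary, and we do not address the multi-parameter results of \cite{DLMV}.

\subsection{Tools and techniques}
The first ingredient is Lemma \ref{key}, which passes from walks to arbitrary dyadic martingales. Its proof applies the classical exponential martingale in a nilpotent algebra of tensors. This replaces the Rademacher maximal function. Shifts are then handled by decoupling, as in \cite{HH,DLMV}.

The second ingredient is a representation theorem whose model operators collect all complexities between $l$ and $2l$. It builds on the representations in \cite{GH,AMV}. Summing over such blocks, at a cost $l\,\omega(2^{-l})$ each, is the idea behind Li's Fourier-analytic proof \cite{Li}. In our setting a block telescopes up to a local paraproduct with a bounded symbol. A bisection of Rademacher--Menshov type estimates this paraproduct with a loss of $\log l$, which accounts for \eqref{loglog}. The proof that this loss is real uses the conjugated Hilbert matrices from Mei's work on matrix paraproducts \cite{Mei}. For scalar symbols, a Carleson embedding removes the loss.

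\section{Definitions and preliminaries}

Throughout, $\cJ=\{1,\dots,n+1\}$, $p=n+1$, and the $X_j$ are complex UMD spaces. Let $\cB$ be the space of bounded forms on $\prod_jX_j$. Forms also act on algebraic tensor products, which carry the projective norm. Euclidean spaces carry the maximum norm. Implicit constants may depend on $d$, $n$, $\omega$, the exponents and the spaces.

\subsection{Dyadic notation}
A \emph{grid} is a dyadic lattice $\cD=\bigcup_k\cD_k$ whose cubes have dyadic rational vertices. Cubes in $\cD_k$ have side length $2^{-k}$ and are said to be of generation $k$. The corresponding conditional expectation is $E_k$, and $\av f_Q$ is the average of $f$ over $Q$. A \emph{box} of generation $k$ is a product of $n+1$ cubes of $\cD_k$, and $\bE_k$ denotes averaging over these boxes. Boxes of the form $Q^{n+1}$ are \emph{diagonal}.

We normalize Haar functions by $|h_Q|=1_Q$, and suppress the summation over their $2^d-1$ types. Thus $(E_{k+1}-E_k)f=\sum_{Q\in\cD_k}\av{fh_Q}_Qh_Q$. A \emph{step function} is a finite sum of functions $1_Qe$ with $Q$ in the standard grid.

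\subsection{Banach space background}
Put $\|(e_k)\|_{\Rad(X)}=(\E|\sum_k\varepsilon_ke_k|^2)^{1/2}$. We use the contraction principle and the Kahane--Khintchine inequality freely. In particular, the norms of $\Rad(L^r(X))$ and $L^r(\Rad(X))$ are comparable.

Let $X$ be UMD and $1<r<\infty$. The following facts are in \cite{HNVW}. Martingale transforms are bounded on $L^r(X)$. The space $X$ has finite cotype, so Gaussian and Rademacher sums are comparable. For every filtration $(\cF_k)$ we have Stein's inequality
\[
\|(\E[g_k|\cF_k])\|_{\Rad(L^r(X))}\lesssim\|(g_k)\|_{\Rad(L^r(X))} .
\]
A standard consequence is
\begin{equation}\label{haar}
\|(\av{fh_Q}_Q1_Q)_Q\|_{\Rad(L^r(X))}\lesssim\|f\|_{L^r(X)} .
\end{equation}

We also need McConnell's decoupling inequality \cite{Mc}, in the form of \cite[Section 6]{Hy}. Take a sequence of partitions into cubes, each refining the previous one. For each cell $S$, let $g_S$ be supported in $S$ and constant on the cells of the next partition. If the points $y_S\in S$ are independent and uniformly distributed, then
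\begin{equation}\label{dec}
\E\int\|(g_S(y_S))_{S\ni x}\|_{\Rad(X)}^r\,dx\sim\|(g_S)\|_{\Rad(L^r(X))}^r .
\end{equation}

Finally, if $A\subset\cJ$ and $\#A\ge2$, then
\begin{equation}\label{diag}
\Big|\sum_k\bigotimes_{j\in A}e^j_k\Big|\lesssim\prod_{j\in A}\|(e^j_k)_k\|_{\Rad} .
\end{equation}
Indeed, take independent sign sequences $\varepsilon^j$ for all but one $j\in A$, and let the last sequence be their product. The tensor equals $\E\bigotimes_j\sum_k\varepsilon^j_ke^j_k$, and H\"older's inequality applies.

\subsection{Operator-valued singular forms}
A \emph{modulus} is an increasing subadditive function $\omega$ on $[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. We always assume the Dini condition $\int_0^1\omega(t)\,dt/t<\infty$. Note that $\omega(\min(1,st))\le(1+s)\omega(t)$, and hence $t\le2\omega(t)$.

Let $\Lambda$ be an $(n+1)$-linear form on $X_j$-valued step functions. For scalar $\phi_j$, we write $\Lambda(\phi_1,\dots,\phi_{n+1})$ for the form $(e_j)_j\mapsto\Lambda((\phi_je_j)_j)$. For $x\in(\R^d)^{n+1}$, put $\rho(x)=\max_{i,j}|x_i-x_j|$.

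\begin{defn}\label{def:sing}
Let $\cT\subset\cB$ be bounded, absolutely convex and closed under pointwise convergence. The form $\Lambda$ is \emph{$(\cT,\omega)$-singular} if there is a kernel $K\colon\{\rho>0\}\to\cB$, measurable when evaluated at fixed vectors, such that
\begin{enumerate}
\item[(i)] $\rho(x)^{dn}K(x)\in\cT$;
\item[(ii)] $\rho(x)^{dn}(K(x)-K(x'))\in\omega(|x-x'|/\rho(x))\,\cT$ whenever $|x-x'|\le\rho(x)/4$;
\item[(iii)] $\Lambda(1_{Q_1},\dots,1_{Q_{n+1}})=\int_{\bQ}K$ for every non-diagonal box $\bQ=\prod_jQ_j$;
\item[(iv)] $|Q|^{-1}\Lambda(1_Q,\dots,1_Q)\in\cT$ for every cube $Q$ of every grid.
\end{enumerate}
\end{defn}

The integral in (iii) converges, since $\int_\bQ\rho^{-dn}\lesssim|Q_1|$. By the Hahn--Banach theorem, $\cT$ contains all integrals of $\cT$-valued functions against densities of $L^1$ norm at most one.

The \emph{$T(1)$ data} of $\Lambda$ are the forms
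\[
\Theta^a_Q=\frac1{|Q|}\sum_{(Q_j)_{j\ne a}}\Lambda\big(h_Q,(1_{Q_j})_{j\ne a}\big),\qquad a\in\cJ,\quad Q\in\cD_k,
\]
where $h_Q$ is in slot $a$ and each $Q_j$ runs over $\cD_k$. By (ii) and the Dini condition, the series converges absolutely and $\|\Theta^a_Q\|\lesssim\sup_{B\in\cT}\|B\|$.

Our theorems concern the continuous extension of $\Lambda$ from step functions. In \cite{DLMV}, the operator and its adjoints map bounded compactly supported functions into $L^1_{\mathrm{loc}}$. In that setting, dominated convergence in one variable at a time gives (iii) for touching cubes, and shows that the extension agrees with the given operator.

\subsection{From one estimate to sparse domination}
The integral $\int\mathcal Mf$ is dominated by a sparse form $\sum_{Q\in\cS}|Q|\prod_j\av{|f_j|}_Q$, where $\cS$ depends only on the functions. Such a sparse bound implies the last assertion of Theorem \ref{main}; see \cite{DLMV1} and \cite[Section 2]{DLMV}. The next lemma therefore reduces our theorems to one tuple of exponents. Its proof is of a standard type; compare \cite{CCDO}.

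\begin{lem}\label{lem:sparse}
Let $\Lambda$ be $(\cT,\omega)$-singular, with $\cT$ in the unit ball of $\cB$. If $|\Lambda(f)|\le\prod_j\|f_j\|_p$, then $|\Lambda(f)|\lesssim\int\mathcal Mf$ for all bounded compactly supported $f_j$.
\end{lem}

\begin{proof}
Use the standard grid. By approximation, the kernel represents $\Lambda$ on bounded functions restricted to any non-diagonal box. Put $\Lambda_Q(f)=\Lambda(f_11_Q,f_21_{3Q},\dots,f_{n+1}1_{3Q})$. It suffices to find disjoint dyadic cubes $L\subset Q$ with $\sum|L|\le|Q|/2$ such that
\begin{equation}\label{recur}
|\Lambda'(f)|\lesssim|Q|\prod_j\av{|f_j|}_{3Q},\qquad\Lambda'=\Lambda_Q-\sum_L\Lambda_L .
\end{equation}
Indeed, $\Lambda(f)$ is a sum of at most $2^d$ terms $\Lambda_Q(f)$. When \eqref{recur} is iterated, the right-hand sides add up to at most $C\int\mathcal Mf$, and the remainder after $m$ steps is $O(2^{-m}|Q|\prod_j\|f_j\|_\infty)$.

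We may assume that $f_j$ is supported in $3Q$ and $\av{|f_j|}_{3Q}=1$. Let $\Omega$ be the open set where the Hardy--Littlewood maximal function of some $|f_j|$ exceeds a constant, chosen so that $|\Omega|\le|Q|/2$. Partition $\Omega$ into the maximal dyadic cubes $L$ with $9L\subset\Omega$. If two of these Whitney cubes satisfy $L'\cap3L\ne\emptyset$, their side lengths differ by a factor of at most two. In \eqref{recur} we use the Whitney cubes contained in $Q$. The cubes $3L$ have bounded overlap, so $\Lambda'$ is bounded on $\prod_jL^p(X_j)$.

Let $P$ run over the children of all Whitney cubes, and write $f_j=g_j+\sum_P\beta_{j,P}$ with $\beta_{j,P}=(f_j-\av{f_j}_P)1_P$. Then $|g_j|\lesssim1_{3Q}$, and $\av{|f_j|}_{tP}\lesssim1$ for $t\ge1$. Hence $|\Lambda'(g)|\lesssim|Q|$. By telescoping, it remains to show that $|\Lambda'(u)|\lesssim|P|$ when $u_j=\beta_{j,P}$ for one $j$, and $u_i\in\{f_i,g_i\}$ for $i\ne j$.

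The contribution of the box $P^{n+1}$ to $\Lambda'(u)$ is zero. Thus $\Lambda'(u)$ is the kernel integral over
\[
V=\big(Q\times(3Q)^n\big)\setminus\bigcup_{L\subset Q}\big(L\times(3L)^n\big).
\]
The cube $P$ is contained in, or disjoint from, each of $Q$, $3Q$, $L$ and $3L$. So $1_V(x)$ does not change as $x_j$ varies in $P$.

Moreover, $\rho(x)\ge\ell(P)$ if $x\in V$ and $x_j\in P$. Otherwise $x_1$ would lie in a Whitney cube $L\subset Q$ with $\ell(L)\ge\ell(P)$, and all $x_i$ would lie in $3L$. We may therefore subtract the value of the kernel with $x_j$ at the centre of $P$, and obtain
\[
|\Lambda'(u)|\lesssim\|\beta_{j,P}\|_1\sum_{m\ge0}\omega(2^{-m})\prod_{i\ne j}\av{|u_i|}_{2^{m+3}P}\lesssim|P| .\qedhere
\]
\end{proof}

\section{Randomized boundedness along walks}

\subsection{The walk norm}
Let $A\subset\cJ$. For forms $B_1,\dots,B_L$ on $\prod_{j\in A}X_j$, define
\[
\|(B_k)\|_W=\sup\Big|\sum_k\E B_k\big((W^j_k)_{j\in A}\big)\Big| ,
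\]
where the supremum is over the walks \eqref{walk} with $\|(e^j_i)_{i\ge0}\|_{\Rad}\le1$. For $A=\emptyset$ this is $|\sum_kB_k|$. Constant sequences are walks. Sequences indexed by the cubes containing a point are always ordered from large cubes to small.

The constant $\cR_W(\cT)$ dominates the norms of the members of $\cT$. By the contraction principle, it at most doubles when $\cT$ is replaced by its closed absolutely convex hull. If $\#A\ge2$ and $T_k\in\cT$, then
\begin{equation}\label{many}
\big\|\big(T_k((e^j_k)_{j\in A},\cdot)\big)_k\big\|_W\le\cR_W(\cT)\prod_{j\in A}\|(e^j_k)_k\|_{\Rad} .
\end{equation}
To see this, fix distinct $a,b\in A$. For each other $j\in A$, take a new sign sequence $\varepsilon^j$, multiply $e^a_k$ by $\varepsilon^j_k$, and replace $e^j_k$ by the constant walk $\sum_l\varepsilon^j_le^j_l$. Apply \eqref{RW} and average over the new signs.

\begin{defn}\label{def:bmo}
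We set
\[
\|\Lambda\|_{\BMO}^2=\sup\frac1{|S|}\int_S\ \sup_{\|(e_Q)\|_{\Rad(X_a)}\le1}\big\|\big(\Theta^a_Q(e_Q,\cdot)\big)_{x\in Q\in\cQ}\big\|_W^2\,dx .
\]
The outer supremum is over $a\in\cJ$, grids, Haar types, cubes $S$ of the grid, and finite families $\cQ$ of dyadic subcubes of $S$.
\end{defn}

\subsection{Comparison with the RMF property}
Write $\cF_t=\sigma(\varepsilon_1,\dots,\varepsilon_t)$, so that $W^j_k=\E[W^j_L|\cF_{t_k}]$.

\begin{prop}\label{compare}
An operator satisfying the hypotheses of \cite[Theorem 6.4]{DLMV} satisfies those of Theorem \ref{main}, with control of the constants.
\end{prop}

\begin{proof}
Take $\omega(t)=t^\alpha$, where $\alpha$ is the H\"older exponent. Let $\cT$ be a large multiple of the closed absolutely convex hull of the size, smoothness and weak boundedness families of \cite{DLMV}. Condition (ii) follows by moving one variable at a time, in boundedly many steps. For $n=2$, the finiteness of $\cR_W(\cT)$ is assumed there.

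Let $n\ge3$ and fix $a\ne b$. The assumptions of \cite[Section 3]{DLMV} provide an index $v\ne a,b$ and a set function $\|\cdot\|_{\mathrm{RM}}$ with the following two properties, where $A=\cJ\setminus\{a,b,v\}$. First,
\[
\Big|\sum_kT_k\big(e^a_k,e^b_k,(e^j_k)_{j\in A},e^v\big)\Big|\lesssim\cR_\varpi(\cT)\,\|\{(e^j_k)_{j\in A}\}_k\|_{\mathrm{RM}}\,\|(e^a_k)\|_{\Rad}\|(e^b_k)\|_{\Rad}|e^v| .
\]
Second, the maximal function $\|\{(\av{f_j}_Q)_{j\in A}\colon Q\ni x\}\|_{\mathrm{RM}}$ is bounded from $\prod_{j\in A}L^p(X_j)$ to $L^{p/\#A}$.

In \eqref{RW} we may replace $W^v_k$ by $W^v_L$, because the other arguments are $\cF_{t_k}$-measurable. Realize the signs as Rademacher functions on $[0,1)^d$, so that the $W^j_k$ become dyadic averages of $W^j_L$. The two properties and H\"older's inequality give $\cR_W(\cT)\lesssim\cR_\varpi(\cT)$.

For the $\BMO$ condition, take $a=n+1$ by symmetry. The UMD subspace condition of \cite{DLMV} provides UMD spaces
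\[
Y_m\subset\mathcal L(X_1\times\dots\times X_m,X_{n+1}^*),\qquad1\le m<n,
\]
containing the operators obtained from the $\Theta^a_Q$ by fixing the arguments $m+1,\dots,n$. Put $Y_0=X_{n+1}^*$ and $Y_n=\cB$. For a sequence $(B_k)$ of these data, let $B_{k,m}=B_k(W^{m+1}_k,\dots,W^n_k,\cdot)\in Y_m$. Then
\[
B_{k,m}=\E\big[B_{k,m+1}(W^{m+1}_L,\cdot)\,\big|\,\cF_{t_k}\big].
\]
For normalized walks, the inequalities of Stein and H\"older give
\[
\|(B_{k,m})_k\|_{\Rad(L^r(Y_m))}\lesssim\|(B_{k,m+1})_k\|_{\Rad(L^{2r}(Y_{m+1}))} .
\]
Iterating, we get $\|(B_k(e_k,\cdot))\|_W\lesssim\|(e_k)\|_{\Rad}\|(B_k)\|_{\Rad(\cB)}$. The $\BMO_2$ norm of \cite{DLMV} is obtained by using $\|(\Theta^a_Q)_{x\in Q\in\cQ}\|_{\Rad(\cB)}^2$ as the integrand in Definition \ref{def:bmo}. It therefore dominates $\|\Lambda\|_{\BMO}$. The $\BMO_r$ norms of \cite{DLMV} are all comparable, as shown there.
\end{proof}

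Let $H$ be the Hilbert matrix, with $H(v,u)=1/(v-u)$ for $v\ne u$ and zero diagonal. Its norm on $\ell^2$ is at most $\pi$. Below, $\av{\cdot,\cdot}$ is the bilinear pairing, products of sequences are pointwise, and $\mathbf e_k$ are the unit vectors.

\begin{exmp}\label{ex:l4}
On four copies of $\ell^4$, consider the bounded form
\[
\varpi(x,y,u,v)=\pi^{-1}\av{H(xy),uv}.
\]
Take $a=1$, $b=2$, $t_k=k-1$, $e^j_0=0$, and $e^j_k=L^{-1/4}\mathbf e_k$ for $1\le k\le L$. All the $\Rad$ norms equal one, while the left side of \eqref{RW} is
\[
\frac1{\pi L}\sum_{1\le i<k\le L}\frac1{k-i}\sim\log L .
\]
Thus $\cR_W(\{\varpi\})=\infty$, although $\{\varpi\}$ is $\cR_\varpi$-bounded by definition. By Theorem \ref{sharp}(1), the estimate of \cite[Theorem 6.4]{DLMV} is false without its RMF assumption.
\end{exmp}

\begin{exmp}\label{ex:strict}
Let $\Sigma$ be the set of finitely supported sequences with entries in $\{0,\pm1\}$. Put $X_1=X_2=\ell^2(\Sigma;\ell^4)$ and $X_3=X_4=\ell^2\oplus\C$, and define
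\begin{align*}
\beta(x,y,u)&=\sum_{\sigma\in\Sigma}\av{H(x_\sigma y_\sigma),\sigma u},\\
B\big(x,y,(u,s),(u',s')\big)&=\beta(x,y,u)s'+\beta(x,y,u')s .
\end{align*}
Each summand of $B$ is a bounded trilinear form times a scalar variable, and such a form satisfies \eqref{RW}. Indeed, replace one of the vector-valued walks by its endpoint and use \eqref{diag}. If the remaining walk is the scalar one, apply the contraction principle and Doob's inequality. Otherwise the scalar slot carries a sequence $(s_k)$, and Stein's inequality applies to $(s_kW_k)$. Hence $\cR_W(\{B\})<\infty$.

Suppose that, for some $\varpi$, the form $B$ were $\cR_\varpi$-bounded and the tuple had $\RMF_\varpi$. Use the two properties in the proof above with $\{a,b\}=\{1,2\}$. By symmetry we may take $v=4$, and we choose $e^v=(0,1)$. For $W_k=L^{-1/2}\sum_{i<k}\varepsilon_i\mathbf e_i$ we would get
\[
\E\sup\Big\{\Big|\sum_{k=1}^L\beta(x_k,y_k,W_k)\Big|\colon\|(x_k)\|_{\Rad},\|(y_k)\|_{\Rad}\le1\Big\}\lesssim1 .
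\]
But the choice $x_k=y_k=L^{-1/4}\mathbf e_k$, in the copy of $\ell^4$ indexed by $\sigma=(\varepsilon_1,\dots,\varepsilon_L,0,\dots)$, gives a value comparable to $\log L$.
\end{exmp}

\begin{exmp}\label{ex:nc}
Let $(\mathcal A,\tau)$ be a semifinite von Neumann algebra and $X_j=L^{p_j}(\mathcal A)$, where $1<p_j<\infty$ and $\sum_j1/p_j=1$. Let $\mathcal C\subset\mathcal A$ act $\cR$-boundedly by right multiplication on each $L^r(\mathcal A)$, $1<r<\infty$. Examples are finite sets, the unit ball of the centre and, by \cite{CPSW}, any chain of projections. For every $n$, the family of forms
\[
\tau(\xi_1c_1\xi_2c_2\cdots\xi_{n+1}c_{n+1}),\qquad c_j\in\mathcal C,
\]
satisfies \eqref{RW}.

The proof iterates Stein's inequality, as in \cite{DLMV1}. By cyclicity, the $k$th term in \eqref{RW} is $\E\tau(U_kV_k)$. Here $U_k$ and $V_k$ arise from $e^a_k$ and $e^b_k$ by successive right multiplications by elements of $\mathcal C$ and by walks. If $Z_k$ is one of the partial products, then $Z_kW^j_k=\E[Z_kW^j_L|\cF_{t_k}]$. Hence
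\[
\|(Z_kW^j_k)\|_{\Rad(L^s(L^s(\mathcal A)))}\lesssim\|(Z_k)\|_{\Rad(L^r(L^r(\mathcal A)))}\|W^j_L\|_{L^{p_j}(X_j)},\qquad\frac1s=\frac1r+\frac1{p_j}.
\]
All exponents that occur lie in $(1,\infty)$. The multiplications by $\mathcal C$ are controlled by assumption, and H\"older's inequality finishes the estimate.
\end{exmp}

\subsection{From walks to martingales}

\begin{lem}\label{key}
Let $A\subset\cJ$, and let $B_Q$, $Q\in\cD$, be forms on $\prod_{j\in A}X_j$, finitely many of them nonzero. Then
\[
\Big|\sum_Q|Q|B_Q\big((\av{f_j}_Q)_{j\in A}\big)\Big|\lesssim\int\|(B_Q)_{Q\ni x}\|_W\prod_{j\in A}f_j^\sharp(x)\,dx ,
\]
where the functions $f_j^\sharp\ge0$ satisfy $\|f_j^\sharp\|_r\lesssim\|f_j\|_{L^r(X_j)}$ for all $1<r<\infty$.
\end{lem}

\begin{proof}
The case $A=\emptyset$ is trivial. Otherwise, we work separately in each maximal cube $Q_0$ with $B_{Q_0}\ne0$. Halving one coordinate at a time gives a filtration $(\mathcal G_t)_{t=0}^N$ of $Q_0$, in which each relevant $Q$ is an atom at some time $t(Q)$. Write
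\[
F^j_t=\E[f_j|\mathcal G_t]=F^j_0+\sum_{i=1}^tr_iu^j_i ,
\]
where $u^j_i$ is $\mathcal G_{i-1}$-measurable, and $r_i=\pm1$ on the two halves of each atom of $\mathcal G_{i-1}$. Set $f^\sharp_j=|F^j_N|+\|(u^j_i)_i\|_{\Rad}$. The $L^r$ bound follows from the UMD property.

Consider the algebra $\bigoplus_{I\subset A}\bigotimes_{j\in I}X_j$. The product of two components is their tensor product, with factors in the order of $A$, if their index sets are disjoint. It is zero otherwise. This algebra is commutative and unital, and elements without a scalar component are nilpotent. Power series in such elements are thus finite sums.

Put $F_t=\sum_jF^j_t$ and $u_i=\sum_ju^j_i$. The $A$-component of $\exp F_t=\prod_j(1+F^j_t)$ is $\bigotimes_jF^j_t$. Since $\exp(r_iu_i)=(1+r_i\tanh u_i)\cosh u_i$, we have $\exp F_t=Z_tC_t$, where
\[
Z_t=\exp(F_0)\prod_{i=1}^t(1+r_i\tanh u_i),\qquad
C_t=\prod_{i=1}^t\cosh u_i=\E_\varepsilon\exp\Big(\sum_{i=1}^t\varepsilon_iu_i\Big).
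\]
Here $(Z_t)$ is a martingale and $C_t$ is $\mathcal G_t$-measurable, so $\exp F_t=\E[Z_NC_t|\mathcal G_t]$. Let $Z_N^I$ be the $I$-component of $Z_N$. The sum to be estimated equals
\[
\sum_{I\subset A}\int_{Q_0}\sum_{Q\ni x}\E_\varepsilon B_Q\Big(Z^I_N(x)\otimes\bigotimes_{j\in A\setminus I}\sum_{i=1}^{t(Q)}\varepsilon_iu^j_i(x)\Big)\,dx .
\]
The tensor $Z^I_N(x)$ does not depend on $Q$, so its elementary factors are constant walks. The integrand is therefore at most
\[
\|(B_Q)_{Q\ni x}\|_W\,|Z^I_N(x)|\prod_{j\in A\setminus I}f^\sharp_j(x).
\]
Finally, $Z_N=\exp(F_N-\sum_i\log\cosh u_i)$, and the series of $\log\cosh$ starts in degree two. Hence $Z^I_N$ is a linear combination, with coefficients depending only on $I$, of products of vectors $F^j_N$ and tensors $\sum_i\bigotimes_{j\in I'}u^j_i$ with $\#I'\ge2$. Each index of $I$ occurs once in each product. By \eqref{diag}, $|Z^I_N|\lesssim\prod_{j\in I}f^\sharp_j$.
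\end{proof}

\section{Operator-valued shifts and block forms}

\begin{lem}\label{shift}
Let $\cQ\subset\cD$ be a finite family of cubes whose generations are congruent modulo $m$, and let $T_Q\colon Q^{n+1}\to\cT$ be measurable. Let $A\subset\cJ$ with $\#A\ge2$, and let $\kappa\colon A\to\cJ$ be any map. For $j\in A$, fix integers $0\le s_j\le s'_j\le m$ and put
\[
g_{j,Q}=1_Q(E_{k+s'_j}-E_{k+s_j})f_j,\qquad Q\in\cQ\cap\cD_k .
\]
Then, uniformly in $m$,
\[
\Big|\sum_{Q\in\cQ}\frac1{|Q|^n}\int_{Q^{n+1}}T_Q(y)\big((g_{j,Q}(y_{\kappa(j)}))_{j\in A},(\av{f_j}_Q)_{j\notin A}\big)\,dy\Big|\lesssim\cR_W(\cT)\prod_j\|f_j\|_p .
\]
\end{lem}

\begin{proof}
Let $y_Q\in Q^{n+1}$ be independent and uniformly distributed. Apply Lemma \ref{key}, in the slots $\cJ\setminus A$, to
\[
B_Q=\E\,T_Q(y_Q)\big((g_{j,Q}(y_{Q,\kappa(j)}))_{j\in A},\cdot\big).
\]
By convexity and \eqref{many},
\[
\|(B_Q)_{Q\ni x}\|_W\le\cR_W(\cT)\,\E\prod_{j\in A}\big\|(g_{j,Q}(y_{Q,\kappa(j)}))_{Q\ni x}\big\|_{\Rad} .
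\]
Now use H\"older's inequality in $x$ and $y$, with all exponents equal to $p$. By \eqref{dec}, the factor with index $j\in A$ contributes at most $C\|(g_{j,Q})_Q\|_{\Rad(L^p(X_j))}$. This is $\lesssim\|f_j\|_p$, because $\sum_Q\varepsilon_Qg_{j,Q}$ is a martingale transform of $f_j$.
\end{proof}

We next define the model operators. For step functions $f_j$, put
\begin{align*}
\bF_i(x)&=\bigotimes_jE_if_j(x_j),&&x\in(\R^d)^{n+1},\\
R^a_{s,t}(z)&=(E_t-E_s)f_a(z)\otimes\bigotimes_{j\ne a}E_sf_j(z),&&z\in\R^d,\\
\bG_i(x)&=\bF_{i+1}(x)-\bF_i(x)-\sum_{a\in\cJ}R^a_{i,i+1}(x_a).
\end{align*}
The function $\bG_i$ is constant on boxes of generation $i+1$, and $\bE_i\bG_i=0$.

Choose $M$ with $E_Mf_j=f_j$ for all $j$. Then $\bG_i=0$ for $i\ge M$. For $i<M$ we have $|\bG_i|\le C_f2^{id(n+1)}$, and $\bG_i(x)=0$ unless some $x_a$ lies in a fixed set of measure at most $C_f2^{-id}$. Here $C_f$ may depend on $f$ and $M$, but not on the grid. Thus
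\begin{equation}\label{conv}
2^{kdn}\int_{\rho\le2^{-k}}|\bG_i|\le C_f2^{idn},\qquad i<M,\quad k\in\mathbb Z .
\end{equation}
A \emph{block form of length $m$}, with coefficients $T_Q\colon Q^{n+1}\to\cT$, is
\[
U_m(f)=\sum_k\sum_{Q\in\cD_k}\frac1{|Q|^n}\int_{Q^{n+1}}T_Q(x)\Big(\sum_{k\le i<k+m}\bG_i(x)\Big)\,dx .
\]
The series converges absolutely by \eqref{conv}.

\begin{prop}\label{block}
If $m\ge2$ is a power of two, then
\[
|U_m(f)|\lesssim m\log m\;\cR_W(\cT)\prod_j\|f_j\|_p .
\]
\end{prop}

\begin{proof}
We may keep only finitely many $Q$. At the cost of a factor $m$, we may also restrict $k$ to one residue class modulo $m$. On $Q^{n+1}$, where $Q\in\cD_k$, expanding $\bF_{k+m}$ around the averages $\av{f_j}_Q$ gives
\begin{equation}\label{split}
\sum_{k\le i<k+m}\bG_i(x)=\sum_{\#A\ge2}\ \bigotimes_{j\in A}(E_{k+m}-E_k)f_j(x_j)\otimes\bigotimes_{j\notin A}\av{f_j}_Q-\sum_aY^a_k(x_a),
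\end{equation}
where
\[
Y^a_k=\sum_{k\le i<k+m}R^a_{i,i+1}-R^a_{k,k+m}.
\]
Lemma \ref{shift}, with $\kappa(j)=j$, handles the first sum in \eqref{split}.

Repeated bisection of $[k,k+m)$ gives
\[
Y^a_k=\sum_{w=2,4,\dots,m}\ \sum_{\substack{k\le s<k+m\\ s\equiv k\bmod w}}\big(R^a_{s,s+w/2}+R^a_{s+w/2,s+w}-R^a_{s,s+w}\big).
\]
With $t=s+w/2$, the last bracket equals
\[
(E_{s+w}-E_t)f_a\otimes\Big(\bigotimes_{j\ne a}E_tf_j-\bigotimes_{j\ne a}E_sf_j\Big).
\]
Substitute $E_t=E_s+(E_t-E_s)$ in the second factor. Each resulting term has a martingale difference in slot $a$ and in at least one other slot, and has $E_sf_j$ in the remaining slots.

Fix $a$ and $w$. As $k$ varies, the generations $s$ are distinct and congruent modulo $w$. To each $P\in\cD_s$ with $P\subset Q$, assign the coefficient obtained by averaging $T_Q$ over all variables except $x_a$ and restricting to $x_a\in P$. It is $\cT$-valued. Lemma \ref{shift} applies to these cubes, with $w$ in place of $m$ and $\kappa\equiv a$. There are $\log_2m$ values of $w$.
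\end{proof}

\section{Operator-valued paraproducts}

The paraproducts of $\Lambda$ in a grid $\cD$ are
\[
\Pi^a(f)=\sum_{Q\in\cD}|Q|\,\Theta^a_Q\big(\av{f_ah_Q}_Q,(\av{f_j}_Q)_{j\ne a}\big).
\]
For step functions the series converges absolutely: generation $i$ contributes $O(2^{idn})$ for $i<M$, and nothing for $i\ge M$.

\begin{prop}\label{para}
We have $|\Pi^a(f)|\lesssim\|\Lambda\|_{\BMO}\prod_j\|f_j\|_p$.
\end{prop}

\begin{proof}
It suffices to treat the sum $\Pi^a_\cQ$ over a finite family $\cQ$. Suppose first that all its cubes lie in a cube $S$. Apply Lemma \ref{key} to the functions $f_j1_S$, $j\ne a$. Then use H\"older's inequality with exponents $2,2p,\dots,2p$, and \eqref{haar}. This gives
\begin{equation}\label{test}
|\Pi^a_\cQ(f)|\lesssim\|\Lambda\|_{\BMO}|S|\prod_j\|f_j1_S\|_\infty .
\end{equation}

We conclude with the stopping argument of \cite{HH,DLMV}. Start with the maximal cubes of $\cQ$. The stopping children of $S$ are the maximal $S'\subset S$ such that $\av{|f_j|}_{S'}>2p\av{|f_j|}_S$ for some $j$. They cover at most half of $S$.

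Let $f_{j,S}$ be $f_j1_S$, replaced by its average on each stopping child. Then $|f_{j,S}|\lesssim\av{|f_j|}_S$. If $S$ is the smallest stopping cube containing $Q$, then $f_j$ and $f_{j,S}$ have the same average and the same Haar coefficients on $Q$. By \eqref{test} and the maximal inequality,
\[
|\Pi^a_\cQ(f)|\lesssim\|\Lambda\|_{\BMO}\sum_S|S|\prod_j\av{|f_j|}_S\lesssim\|\Lambda\|_{\BMO}\prod_j\|f_j\|_p .\qedhere
\]
\end{proof}

\section{The representation theorem}

\begin{thm}\label{rep}
Let $\Lambda$ be $(\cT,\omega)$-singular, and let the $f_j$ be step functions. There is a random grid such that
\[
\Lambda(f)=\E\Big[\sum_{a\in\cJ}\Pi^a(f)+C\sum_{l=8,16,32,\dots}\omega(2^{-l})\big(U_{2l}(f)-U'_l(f)\big)\Big].
\]
Here $C\lesssim1$, and $U_{2l}$ and $U'_l$ are block forms of lengths $2l$ and $l$ with coefficients in $\cT$.
\end{thm}

No boundedness of $\Lambda$ is assumed.

\begin{proof}[Proof of Theorem \ref{main}]
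By Theorem \ref{rep} and Propositions \ref{block} and \ref{para}, the norm of $\Lambda$ on $\prod_jL^p(X_j)$ is at most a constant times
\[
\|\Lambda\|_{\BMO}+\cR_W(\cT)\sum_{l=8,16,\dots}\omega(2^{-l})\,l\log l .
\]
Since $\omega$ is increasing, the series is dominated by $\sum_{m\ge2}\omega(2^{-m})\log m$, which is finite by \eqref{loglog}. Apply Lemma \ref{lem:sparse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Let the $f_j$ be constant on the standard cubes of generation $M$. As in \cite{GH}, we randomize only the larger scales. Thus $\cD_k$ is the standard generation $k$ translated by $\sum_{k<i\le M}2^{-i}\theta_i$, where the $\theta_i\in\{0,1\}^d$ are independent and uniform. Until Step IV, the grid is fixed. We regard $\Lambda$ as a linear functional on tensor-valued step functions of $n+1$ variables.

\subsection*{Step I: the paraproducts}
For a box of generation $i$, Definition \ref{def:sing} gives $\Lambda(1_{Q_1},\dots,1_{Q_{n+1}})\in C2^{-id}\cT$. As $i\to-\infty$, the function $\bF_i$ lives on boundedly many boxes and has size $O(2^{id(n+1)})$. Hence $\Lambda(\bF_i)\to0$. Telescoping and the definition of $\Theta^a_Q$ give
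\begin{equation}\label{bcr}
\Lambda(f)=\sum_{i<M}\Lambda(\bF_{i+1}-\bF_i)=\sum_a\Pi^a(f)+\sum_{i<M}\sum_{\bQ}\Lambda(1_\bQ\bG_i),
\end{equation}
where $\bQ$ runs over the boxes of generation $i$.

\subsection*{Step II: splitting the kernel}
Fix a Lipschitz function $\varphi$ on $[0,\infty)$ with $1_{[0,1/16]}\le\varphi\le1_{[0,1/8]}$. Put
\[
K_k=\big(\varphi(2^k\rho)-\varphi(2^{k+1}\rho)\big)K .
\]
Then $K_k$ is supported where $2^{-k-5}\le\rho\le2^{-k-3}$, and $\sum_{k\le i-8}K_k=(1-\varphi(2^{i-7}\rho))K$. Conditions (i) and (ii) imply that, for every integer $l\ge8$,
\begin{equation}\label{osc}
K_k-\bE_{k+l}K_k\in C\omega(2^{-l})2^{kdn}1_{\{\rho\le2^{-k-2}\}}\cT
\end{equation}
pointwise. Indeed, on a box of generation $k+l$ meeting the support of $K_k$, we have $2^{-k-6}\le\rho\le2^{-k-2}$. So (ii) applies to any two of its points, and the cutoff varies by $O(2^{-l})$.

Let $N_i$ be the following function, constant on boxes of generation $i+1$. On a diagonal box $Q^{n+1}$ it equals $|Q|^{-n-1}\Lambda(1_Q,\dots,1_Q)$. On any other box it equals the average of $\varphi(2^{i-7}\rho)K$. By (i) and (iv),
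\begin{equation}\label{near}
N_i\in C2^{idn}1_{\{\rho\le2^{-i+6}\}}\cT .
\end{equation}
On diagonal boxes of generation $i+1$ we have $\varphi(2^{i-7}\rho)=1$. Hence (iii) gives
\[
\Lambda(1_\bQ\bG_i)=\int_\bQ N_i(\bG_i)+\sum_{k\le i-8}\int_\bQ K_k(\bG_i).
\]

\subsection*{Step III: grouping the scales}
For $k\le i-8$, let $l\in\{8,16,\dots\}$ satisfy $l\le i-k<2l$. Since $\int_\bQ\bG_i=0$, we may replace $K_k$ in the last display by $K_k-\bE_{k+l}K_k$. Set
\[
K_{k,l}=K_k-\bE_{k+l}K_k+1_{\{l=8\}}N_{k+8} .
\]
By \eqref{osc} and \eqref{near}, this function satisfies the bound in \eqref{osc}. Also $\int N_{k+8}(\bG_i)=0$ for $i>k+8$. Therefore \eqref{bcr} becomes
\begin{equation}\label{grouped}
\Lambda(f)=\sum_a\Pi^a(f)+\sum_l\sum_k\int K_{k,l}(x)\Big(\sum_{k+l\le i<k+2l}\bG_i(x)\Big)\,dx .
\end{equation}
The rearrangement is justified by \eqref{conv}. Indeed, the sum of the absolute integrals is at most a multiple of $\sum_ll\,\omega(2^{-l})\sum_{i<M}2^{idn}<\infty$, uniformly in the grid.

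\subsection*{Step IV: common cubes}
Let $\chi_k$ be the indicator of the union of the concentric half-size cubes $\frac12Q$, $Q\in\cD_k$. The integrand with index $k$ in \eqref{grouped} vanishes unless $k+8<M$, and it depends only on the $\theta_i$ with $i>k+8$. For fixed $x_1$, averaging $\chi_k(x_1)$ over $\theta_{k+1}$ and $\theta_{k+2}$ gives $2^{-d}$. So the expectation of \eqref{grouped} is unchanged when we insert the factor $2^d\chi_k(x_1)$.

If $x_1\in\frac12Q$ and $\rho(x)\le2^{-k-2}$, then $x\in Q^{n+1}$. Consequently
\[
2^d\chi_k(x_1)K_{k,l}(x)=C\omega(2^{-l})\sum_{Q\in\cD_k}|Q|^{-n}1_{Q^{n+1}}(x)T_{Q,l}(x),\qquad T_{Q,l}(x)\in\cT .
\]
Writing the sum over $k+l\le i<k+2l$ as a difference of two sums starting at $k$ produces $U_{2l}-U'_l$.
\end{proof}

\section{Scalar kernels}

We remove the logarithm from Proposition \ref{block} when $\cT=\{z\varpi\colon|z|\le1\}$. Fix a residue class modulo $m$, and call the cubes of these generations \emph{top cubes}. Let $\widehat P$ be the smallest top cube containing $P$, and put $\gamma_Pf=\av f_P-\av f_{\widehat P}$.

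\begin{lem}\label{carleson}
Let $X$ be UMD. Let $(\lambda_P)$ be a finitely supported scalar sequence such that
\begin{equation}\label{layer}
\sum_{P\subset S,\ \widehat P=\widehat S}|\lambda_P|^2|P|\le|S|,\qquad S\in\cD .
\end{equation}
Then $\|(\lambda_P\gamma_Pf\,1_P)_P\|_{\Rad(L^p(X))}\lesssim\|f\|_p$, uniformly in $m$.
\end{lem}

\begin{proof}
We may work inside one top cube $Q_0$. Let $\cS$ contain all top cubes in $Q_0$. Recursively, for $S\in\cS$, add to $\cS$ the maximal $P\subsetneq S$ such that
\[
\widehat P=\widehat S\quad\text{and}\quad\sum_{P\subsetneq R\subset S}|\lambda_R|^2>2 .
\]
By \eqref{layer}, these added cubes cover at most half of $S$. Let $\pi P$ be the smallest member of $\cS$ containing $P$. Since $|\lambda_P|\le1$, we have $\sum_{\pi P=S}|\lambda_P|^21_P\le3$.

The maximal members of $\cS$ strictly inside $S$ partition $S$. We call them its successors, and put
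\[
g_S=\sum_{S'\text{ successor of }S}\av f_{S'}1_{S'}-\av f_S1_S .
\]
These are martingale differences, so $\|(g_S)\|_{\Rad(L^p(X))}\lesssim\|f\|_p$. Let $S^u$ be the $u$th ancestor of $S$ in $\cS$. If $\pi P=S$, then
\[
\gamma_Pf=\sum_{u\ge0,\ S^u\subset\widehat S}\av{g_{S^u}}_P .
\]
Fix $u$, and omit the terms for which $S^u\subset\widehat S$ fails. With all norms in $\Rad(L^p(X))$,
\[
\big\|(\lambda_P\av{g_{(\pi P)^u}}_P1_P)_P\big\|
\lesssim\big\|(\lambda_Pg_{(\pi P)^u}1_P)_P\big\|
\lesssim\big\|(g_{S^u}1_S)_S\big\|
\sim\big\|(g_S1_{\Omega_u(S)})_S\big\| .
\]
Here $\Omega_u(S)$ is the union of the $R\in\cS$ with $R^u=S$ and $\widehat R=\widehat S$. The first step is Stein's inequality. For the second, pass to Gaussian sums, combine the terms with $\pi P=S$, and use $\sum_{\pi P=S}|\lambda_P|^21_P\le3$. The term $u=0$ is therefore $\lesssim\|f\|_p$.

Let $u\ge1$. Split $\cS$ into $u$ families according to the number of ancestors modulo $u$, and apply \eqref{dec} to each family. Condition on the successor of $S$ that contains $y_S$, for every $S$. The vectors $g_S(y_S)$ are then fixed. The indicators $\eta_S=1_{\Omega_u(S)}(y_S)$ are independent, with means at most $1/N$, where $N=2^{u-1}$.

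Choose a finite cotype $q\ge p$ of $X$. For fixed vectors $e_S$, we have the classical selector estimate
\[
\Big(\E\Big|\sum_S\varepsilon_S\eta_Se_S\Big|^q\Big)^{1/q}\lesssim N^{-1/q}\|(e_S)\|_{\Rad} .
\]
Indeed, by the contraction principle we may assume that all the means equal $1/N$. Colour the indices independently with $N$ equally likely colours, and apply the cotype inequality to the $N$ identically distributed sums over the colour classes.

Using \eqref{dec} again, we obtain $\|(g_S1_{\Omega_u(S)})_S\|\lesssim u2^{-u/q}\|f\|_p$. This is summable in $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
After normalization, $\Lambda_0\otimes\varpi$ is $(\cT,\omega)$-singular with $\cT=\{z\varpi\colon|z|\le1\}$. We allow constants to depend on $\cR_W(\cT)$ and on the $\BMO$ norms. For $a\ne b$ and finitely many vectors $v_P\in X_b$, Lemma \ref{key}, \eqref{RW} and \eqref{haar} give
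\begin{equation}\label{two}
\Big|\sum_P|P|\,\varpi\big(\av{f_ah_P}_P,v_P,(\av{f_j}_P)_{j\ne a,b}\big)\Big|\lesssim\|(v_P1_P)\|_{\Rad(L^p(X_b))}\prod_{j\ne b}\|f_j\|_p .
\end{equation}

Consider the contribution of $Y^a_k$ in \eqref{split}, for one residue class. The average of $T_Q$ over the variables other than $x_a$ is $\beta_Q(x_a)\varpi$, where $|\beta_Q|\le1$. The contribution is therefore
\[
\sum_P|P|\lambda_P\,\varpi\Big(\av{f_ah_P}_P\otimes\Big[\bigotimes_{j\ne a}\av{f_j}_P-\bigotimes_{j\ne a}\big(\av{f_j}_P-\gamma_Pf_j\big)\Big]\Big),\qquad\lambda_P=\av{\beta_{\widehat P}h_P}_P .
\]
Bessel's inequality gives \eqref{layer}. After the bracket is expanded, each term contains a factor $\gamma_Pf_b$ for some $b\ne a$. For every further factor $\gamma_Pf_j$, take new independent signs and write
\[
\gamma_Pf_j=\E\,\varepsilon^j_{\widehat P}\av{\tilde f_j}_P,\qquad
\tilde f_j=\sum_Q\varepsilon^j_Q1_Q(E_{k+m}-E_k)f_j .
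\]
The sum is over the relevant top cubes $Q$, and $k$ is the generation of $Q$. By the UMD property, $\|\tilde f_j\|_p\lesssim\|f_j\|_p$. For fixed signs, we can now use \eqref{two} with $v_P=\pm\lambda_P\gamma_Pf_b$, followed by Lemma \ref{carleson}. Summing over the residue classes gives
\[
|U_m(f)|\lesssim m\prod_j\|f_j\|_p .
\]

For the paraproducts, $\Theta^a_P=\lambda_P\varpi$ with $\sum_{P\subset S}|\lambda_P|^2|P|\lesssim|S|$. Apply \eqref{two} to finite partial sums, with $v_P=\lambda_P\av{f_b}_P$. The required bound for $(v_P1_P)$ is the limiting case of Lemma \ref{carleson} in which $m$ and the cubes $\widehat P$ become arbitrarily large.

Since $\sum_{l=8,16,\dots}l\,\omega(2^{-l})<\infty$ by the Dini condition, Theorem \ref{rep} and Lemma \ref{lem:sparse} complete the proof.
\end{proof}

\section{Sharpness of the kernel conditions}

For a Schwartz function $\phi$, write $\phi_k=4^{kd}\phi(4^k\cdot)$. Both parts of Theorem \ref{sharp} use finite sums of the form
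\begin{equation}\label{cm}
\Lambda(f)=\sum_k\int_{\R^d}\sigma_k(z)\big(f_b(z),(\phi^j_k*f_j(z))_{j\ne b}\big)\,dz .
\end{equation}

\begin{lem}\label{model}
Suppose that $\sigma_k(z)\in\cT$ and $\sigma_k(z)-\sigma_k(z')\in\omega(\min(1,4^k|z-z'|))\cT$. Assume one of the following:
\begin{enumerate}
\item[(a)] each $\sigma_k$ is constant, and some $\phi^j$ has integral zero;
\item[(b)] all the $\phi^j$ equal an even function $\phi$ of integral one, $\sum_k\sigma_k=0$, and $\phi_k*\sigma_k=0$ for every $k$.
\end{enumerate}
Then \eqref{cm} is $(C\cT,\omega)$-singular and its $T(1)$ data vanish. The constant $C$ depends only on $d$, $n$ and the $\phi^j$.
\end{lem}

\begin{proof}
The kernel is $\sum_k\sigma_k(x_b)\prod_{j\ne b}\phi^j_k(x_b-x_j)$. Conditions (i) and (ii) follow from the rapid decay of the $\phi^j$ and their gradients, together with
\[
\omega(\min(1,4^kt))\le(1+4^k\rho)\,\omega(t/\rho),\qquad\sum_k4^{kdn}(1+4^k\rho)^{-dn-1}\lesssim\rho^{-dn}.
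\]

For (iv), put $s=4^k\ell(Q)$. If $s\le1$, the $k$th term of $\Lambda(1_Q,\dots,1_Q)$ lies in $Cs^{dn}|Q|\cT$. If $s>1$, then $\|\phi^j_k*1_Q-(\int\phi^j)1_Q\|_1\lesssim|Q|/s$. Up to an error in $Cs^{-1}|Q|\cT$, the term thus equals $\prod_j(\int\phi^j)\int_Q\sigma_k$. This is zero in case (a). In case (b) it equals $\int\sigma_k(1_Q-\phi_k*1_Q)\in Cs^{-1}|Q|\cT$. These bounds are summable in $k$.

Finally, $|Q|\Theta^b_Q=\prod_j(\int\phi^j)\int h_Q\sum_k\sigma_k$. For $j\ne b$, the form $\Theta^j_Q$ is a multiple of $\sum_k\int\sigma_k\,(\phi^j_k*h_Q)$. Both expressions vanish in either case.
\end{proof}

\subsection{Necessity of the walk condition}
The following argument is a multilinear analogue of the lacunary testing by which $\cR$-boundedness is shown to be necessary for Fourier multipliers; compare \cite{CP}.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Fix the data in \eqref{RW}. Let $I=[0,1)^d$, $r(z)=\operatorname{sgn}\sin(2\pi z_1)$ and $r_\mu=r(4^\mu\cdot)$. The $r_\mu$, $\mu\ge1$, are independent signs on $I$. Choose distinct positive integers $\mu_i$ and $\nu_k$ such that $\mu_i<\nu_k$ exactly when $i\le t_k$. Put
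\[
f_j=1_I\sum_kr_{\nu_k}e^j_k\quad(j=a,b),\qquad f_j=1_I\Big(e^j_0+\sum_{i=1}^{t_L}r_{\mu_i}e^j_i\Big)\quad(j\ne a,b).
\]
Then $\|f_j\|_p\lesssim\|(e^j_i)\|_{\Rad}$.

In \eqref{cm}, take $\sigma_{\nu_k}=T_k$ and let the other symbols be zero. Choose $\phi^a$ with $\int\phi^a=0$ and $c=\int_I(\phi^a*r)r\ne0$, and let the other $\phi^j$ have integral one. By Lemma \ref{model}(a) and the hypothesis, $|\Lambda(f)|\le C\prod_j\|(e^j_i)\|_{\Rad}$, with $C$ independent of the data.

Multiply all the $\mu_i$ and $\nu_k$ by an integer tending to infinity. Up to errors tending to zero in $L^p$,
\[
\phi^a_{\nu_k}*f_a=1_I(\phi^a*r)(4^{\nu_k}\cdot)\,e^a_k,\qquad
\phi^j_{\nu_k}*f_j=1_I\Big(e^j_0+\sum_{i=1}^{t_k}r_{\mu_i}e^j_i\Big)\quad(j\ne a,b).
\]
The integral over $I$ of a product of bounded periodic functions, at increasingly separated scales, tends to the product of their means. Hence
\[
\Lambda(f)\to c\sum_k\E\,T_k\big(e^a_k,e^b_k,(W^j_k)_{j\ne a,b}\big),
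\]
and \eqref{RW} follows.
\end{proof}

\subsection{Necessity of the double logarithm}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
The modulus $\omega$ is comparable to its least concave majorant. Interpolating that majorant linearly at the points $4^{-m}$ gives numbers $\delta_m\ge0$ such that
\[
\omega(t)\sim\sum_{m\ge0}\delta_m\min(1,4^mt).
\]
The Dini condition and the failure of \eqref{loglog} imply that
\begin{equation}\label{delta}
\sum_mm\,\delta_m<\infty,\qquad\sum_{m\ge2}\delta_m\,m\log m=\infty .
\end{equation}

Fix $L$, and consider matrices indexed by $1\le u,v\le L$. Let $H_{k,m}$ be the compression of the Hilbert matrix to the indices in $(k,k+m]$. Put
\[
V_k=\sum_{m\le L}\delta_mH_{k,m},\qquad V=\sum_{k\in\mathbb Z}V_k .
\]
Then $\|V_k\|\lesssim1$, and
\[
V(v,u)=H(v,u)\sum_{m\le L}\delta_m(m-|v-u|)_+ .
\]
Let $V'_k$ consist of the entries of $V$ with $\max(u,v)=k+1$. It lives in one row and one column, so $\|V'_k\|\lesssim\sum_mm\delta_m\lesssim1$. Define
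\[
D(z)=\operatorname{diag}\big(\exp(\mathrm i4^uz_1)\big)_{u=1}^L,\qquad\sigma_k(z)=D(z)(V_k-V'_k)D(z)^{-1}.
\]
Only finitely many $\sigma_k$ are nonzero, and $\sum_k\sigma_k=0$. The matrix $H_{k,m}$ involves only indices up to $k+m$, and $V'_k$ only indices up to $k+1$. Thus, uniformly in $L$,
\[
\|\sigma_k(z)\|\lesssim1,\qquad\|\sigma_k(z)-\sigma_k(z')\|\lesssim\omega(\min(1,4^k|z-z'|)).
\]
A nonzero entry of $\sigma_k$ has $u\ne v$ and $\max(u,v)>k$, so its frequency satisfies $|4^v-4^u|\ge3\cdot4^k$. Choose an even $\phi$ whose Fourier transform $\int\phi(z)e^{-\mathrm i\xi\cdot z}\,dz$ is one for $|\xi|\le1$ and zero for $|\xi|\ge2$. Then $\phi_k*\sigma_k=0$. By Lemma \ref{model}(b), the form
\[
\Lambda_L(f)=\sum_k\int\av{\sigma_k(\phi_k*f_1),f_2}\prod_{j\ge3}\phi_k*f_j
\]
is $(\cT,\omega)$-singular with vanishing $T(1)$ data. Here $\cT$ is a ball whose radius is independent of $L$.

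Let $\zeta=L^{-1/2}(1,\dots,1)$ and $I_R=[0,R)^d$. Test with $f_1=1_{I_R}D\zeta$, $f_2=1_{I_R}D^{-1}\zeta$, and $f_j=1_{I_R}$ for $j\ge3$. Then $\prod_j\|f_j\|_p=R^d$. Convolution with $\phi_k$ keeps exactly the coordinates $u\le k$ of $D\zeta$, and $V_k$ annihilates these coordinates. Therefore
\begin{align*}
\lim_{R\to\infty}R^{-d}\Lambda_L(f)&=-\frac1L\sum_{u,v}\sum_{k\ge u}V'_k(v,u)=-\frac1L\sum_{v>u}V(v,u)\\
&=-\sum_{m\le L}\delta_m\sum_{s=1}^m\frac{m-s}s\Big(1-\frac sL\Big).
\end{align*}
By \eqref{delta} and monotone convergence, the norm of $\Lambda_L$ tends to infinity with $L$.

Finally, take the direct sum of the $\Lambda_L$ on $X_1=X_2=(\bigoplus_L\C^L)_{\ell^2}$. It is unbounded and has vanishing $T(1)$ data, and it is $(\cT,\omega)$-singular for a ball $\cT\subset\cB$. On a tuple of Hilbert spaces, every ball satisfies \eqref{RW}. Indeed, the $k$th term is at most $C|e^a_k||e^b_k|\prod_{j\ne a,b}\|(e^j_i)\|_{\Rad}$, and the Cauchy--Schwarz inequality applies.
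\end{proof}

\end{document}
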